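\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\WW}{\mathcal W}
\newcommand{\Pos}{\overline{\mathcal P}}
\newcommand{\OG}{\mathrm O}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PGammaU}{\mathrm{P\Gamma U}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Lines on the Fermat cubic fourfold in characteristic $2$]
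{The birational automorphism group of the variety of lines on the Fermat cubic fourfold in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The birational automorphism group of the variety of lines on the Fermat cubic fourfold in characteristic $2$ is shown to be generated by $\PGU_6(\F_4)$ and two Beauville involutions. The closed cone of effective divisors of this variety is also determined.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A basic problem about a higher-dimensional analogue of a $K3$ surface is to find all of its birational automorphisms. Over the complex numbers, the Torelli theorem turns this into a problem about lattices. In small characteristic much less is known. Here we solve the problem for a supersingular fourfold of $K3^{[2]}$-type in characteristic $2$. The proof uses neither a Torelli theorem nor a computer.

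\medskip
Let $k$ be an algebraically closed field of characteristic $2$, and let $F$ be the variety of lines on the Fermat cubic fourfold
$$
Y:=\{z_0^3+z_1^3+\dots+z_5^3=0\}\subset\P^5 .
$$
Then $F$ is a smooth connected projective fourfold with trivial canonical bundle~\cite{AK}. It is the reduction modulo $2$ of a hyperk\"ahler fourfold~\cite{BD}. We put
$$
S:=\Pic(F)/\textrm{torsion},
$$
and write $h\in S$ for the Pl\"ucker class. We will see that $S$ is a hyperbolic lattice of rank $23$. The equation of $Y$ is a Hermitian form over $\F_4$, so the finite group
$$
G_0:=\PGU_6(\F_4)
$$
acts on $Y$ and on $F$. The maximal isotropic subspaces of this form give $891$ planes on $Y$. For each such plane $\Pi$, the lines that meet $\Pi$ in one point sweep out a prime divisor $D_\Pi$ of $F$.

\medskip
After a linear change of coordinates over $\F_4$, the equation of $Y$ becomes
\begin{equation}\label{eq:Y}
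\Phi(x,y):=\sum_{i=0}^2 (x_i^2y_i+x_iy_i^2)=0 .
\end{equation}
Let $\Pi_1:=\{y=0\}$ and $\Pi_2:=\{x=0\}$. The lines on $Y$ that join these two planes are parametrized by
$$
X:=\Big\{\sum x_i^2y_i=\sum x_iy_i^2=0\Big\}\subset\Pi_1\times\Pi_2 .
$$
This is Mukai's model of the supersingular $K3$ surface with Artin invariant $1$ (see~\cite{DK}). Let $X^{[2]}$ be its Hilbert square, and $N\subset X^{[2]}$ the prime divisor of non-reduced subschemes.

\begin{proposition}\label{prop:bir}
There is a birational map $F\dashrightarrow X^{[2]}$ that is an isomorphism in codimension $1$.
\end{proposition}

Let $A\in\Pic(X)$ be the pull-back of the class of a line of $\Pi_1$. Over each point $p\in\Pi_1(\F_4)$, the fiber of $X\to\Pi_1$ is a smooth rational curve $e_p$. Let $U\subset \Pi_1(\F_4)$ be the set of nine solutions of $x_0^3+x_1^3+x_2^3=0$, and let $p_1:=[0:0:1]$ and $p_2:=[1:1:1]$. We put
$$
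H_1:=\frac12\Big(5A-\sum_{p\in U}e_p\Big)-e_{p_1}-e_{p_2},
\qquad
H_2:=3A-\sum_{p\in\Pi_1(\F_2)}e_p .
$$

\begin{proposition}\label{prop:quartics}
Each $H_i$ belongs to $\Pic(X)$, and $|H_i|$ defines a birational morphism from $X$ onto a normal quartic surface $\overline X_i\subset\P^3$. The singularities of $\overline X_1$ are of type $4A_1+4A_2+A_3$, and those of $\overline X_2$ are of type $7A_3$.
\end{proposition}

A quartic model of $X$ of type $7A_3$ already appears in~\cite{DK}. The line through two general points of $\overline X_i$ meets $\overline X_i$ in two further points. This defines a birational involution $\iota_i$ of $X^{[2]}$, the \emph{Beauville involution}~\cite{Be}. We regard it as an element of $\Bir(F)$.

\begin{theorem}\label{thm:main}
The group $\Bir(F)$ is generated by $\PGU_6(\F_4)$, $\iota_1$ and $\iota_2$.
\end{theorem}

\begin{theorem}\label{thm:eff}
The prime divisors of $F$ whose classes have negative square form two orbits under $\Bir(F)$, represented by $D_{\Pi_1}$ and $N$. There are infinitely many of them, and the closed convex cone generated by their classes is the pseudo-effective cone of $F$.
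\end{theorem}

We also show that $\Aut(F)=\PGU_6(\F_4)$ (Theorem~\ref{thm:aut}), describe $\Bir(F)$ in terms of the lattice $S$ (Theorem~\ref{thm:lattice}), and show that neither involution can be omitted (Corollary~\ref{cor:ab}).

\medskip
The proofs rest on a rational polyhedral cone $\DD\subset S\otimes\R$, obtained by the method of Borcherds~\cite{Bo1,Bo2} from Conway's chamber~\cite{Co}. Its defining hyperplanes fall into four orbits under $G_0$:
\begin{enumerate}
\item two orbits are orthogonal to the uniruled divisors $D_{\Pi_1}$ and $N$ and their translates;
\item in each of the other two orbits there is a hyperplane in which $h$ and $\iota_ih$ are mirror images, for $i=1$ and $i=2$ respectively.
\end{enumerate}

\medskip
For $K3$ surfaces of large Picard number, results of this kind begin with Vinberg~\cite{Vi}. Kond\=o~\cite{Ko} applied Borcherds' method to Jacobian Kummer surfaces, and Dolgachev and Kond\=o~\cite{DK} applied it to the surface $X$ above. Kond\=o and Shimada~\cite{KS} treated the Fermat quartic surface in characteristic $3$. They cross walls by involutions attached to classes of square $2$ lying on the walls. We use that device as well, and the descent in Proposition~\ref{prop:descent} is the one of~\cite[Section 6]{KS}.

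\medskip
For complex projective hyperk\"ahler manifolds, the Torelli theorem (see~\cite{Ma}) implies that the birational automorphism group is finitely generated~\cite{BS}. The birational geometry of varieties of lines of small Picard number is worked out in~\cite{HT,BFMQ}. Soldatenkov~\cite{So} determined the finite birational automorphism group of an O'Grady tenfold of Picard number $22$. Supersingular symplectic varieties are studied in~\cite{FL}, and Yang~\cite{Ya} proved a crystalline Torelli theorem for those of $K3^{[n]}$-type in characteristic $p>n+1$, which excludes our case.

\medskip
The link between the planes of $Y$ and the Leech lattice goes back to Edge~\cite{Ed}, and was made explicit by Shimada~\cite{Sh}. Mukai~\cite{Mu} takes $Y$ as the model case of his program of realizing large finite groups on $K3$-like varieties in positive characteristic. We know of no earlier determination of generators of the birational automorphism group of such a supersingular variety of dimension greater than $2$.

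\medskip
The main new difficulty, compared with surfaces, is that the quadratic form on $S$ is not an intersection form. It is therefore not clear that birational automorphisms preserve it. We first determine the effective cone using only the known automorphisms. We then recover the quadratic form from this cone, using the fact that the $891$ planes form a spherical $5$-design.

\medskip
Section~\ref{sec:leech} contains the lattice theory. In Section~\ref{sec:NS} we prove Proposition~\ref{prop:bir} and compute $S$. In Section~\ref{sec:emb} we place $S$ in Conway's lattice and find the four orbits. Section~\ref{sec:inv} deals with Proposition~\ref{prop:quartics} and the action of $\iota_1$ and $\iota_2$ on $S$. Theorems~\ref{thm:main} and~\ref{thm:eff} are proved in Section~\ref{sec:proof}. The last two sections treat $\Aut(F)$ and the orthogonal group of $S$.

\section{Leech roots}\label{sec:leech}

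\subsection{Notation}
The bilinear form of a lattice $M$ is written $(x,y)$, and $x^2:=(x,x)$. The dual lattice is $M^\vee$, and the orthogonal group $\OG(M)$ acts from the left. A \emph{root} is a vector of $M$ of square $-2$. If $M$ has signature $(1,n)$, we fix one of the two components of $\{x\in M\otimes\R\mid x^2>0\}$. Its closure $\Pos_M$ is a self-dual convex cone, and $\OG^+(M)$ denotes the stabilizer of $\Pos_M$. The hyperplanes orthogonal to the roots divide $\Pos_M$ into closed \emph{Weyl chambers}. If $x$ lies in a Weyl chamber and $x^2>0$, then every root orthogonal to $x$ is an integral combination of the simple roots orthogonal to $x$.

\subsection{Results of Conway}
Let $\Lambda$ be the positive-definite Leech lattice, and let $\cdot\infty$ be its group of affine isometries. Let $L$ be the even unimodular lattice of signature $(1,25)$. There is a primitive isotropic vector $w\in L\cap \Pos_L$ for which the roots $r$ with $(w,r)=1$, called the \emph{Leech roots}, can be indexed by $\Lambda$ so that
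$$
(r_\lambda,r_\mu)=\tfrac12|\lambda-\mu|^2-2 .
$$
The group $\cdot\infty$ acts on $L$ through its action on the Leech roots, and it fixes $w$.

\begin{theorem}[{\cite{Co}, \cite[Chapters 23 and 27]{CS}}]\label{thm:conway}
The Leech roots are the simple roots of a Weyl chamber $\CC\subset\Pos_L$. The isotropic rays of $\CC$ other than that of $w$ correspond to the deep holes of $\Lambda$. In particular, $\CC$ contains only countably many isotropic rays.
\end{theorem}

An \emph{apex} of a triangle in $\Lambda$ is a point of $\Lambda$ at squared distance $4$ from all three vertices.

\begin{theorem}[{\cite[Chapter 10, Section 3]{CS}}]\label{thm:triangles}
The group $\cdot\infty$ is transitive on the ordered triangles in $\Lambda$ with squared sides $(4,4,4)$, on those with squared sides $(6,4,4)$, and on those with squared sides $(6,6,4)$. The stabilizers are the simple groups $\PSU_6(\F_4)$, $\mathrm{McL}$ and $\mathrm{HS}$. These triangles have $891$, $275$ and $100$ apexes respectively, and in each case the stabilizer is transitive on the apexes.
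\end{theorem}

\subsection{The orthogonal complement of a triangle}\label{subsec:T}
Fix a triangle $(\lambda_1,\lambda_2,\lambda_3)$ with squared sides $(4,4,4)$, and put $a_i:=r_{\lambda_i}$. These roots are mutually orthogonal. Their span has no proper even overlattice, so it is primitive in $L$. Its orthogonal complement $T$ thus has signature $(1,22)$, and $|T^\vee/T|=8$.

For $I\subset\{1,2,3\}$ put $a_I:=\frac12\sum_{i\in I}a_i$. Since $L$ is unimodular, each $v\in T^\vee$ determines a unique subset $I(v)$ with $v-a_{I(v)}\in L$. This identifies $T^\vee/T$ with the group of subsets of $\{1,2,3\}$, and
\begin{equation}\label{eq:disc}
v^2\equiv \tfrac12|I(v)| \pmod{2\Z}.
\end{equation}
Hence $\OG(T)$ permutes the three classes with $|I|=1$, and we get a homomorphism
$$
\varepsilon:\OG(T)\to\mathfrak S_3 .
$$
Every $\gamma\in\OG(T)$ extends to an isometry of $L$ that permutes $a_1,a_2,a_3$ by $\varepsilon(\gamma)$.

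The vector $h_T:=2w+a_1+a_2+a_3$ lies in $T$ and has square $6$. Moreover $h_T/2\in T^\vee$ and $I(h_T/2)=\{1,2,3\}$. For $j=0,1,2,3$ we define finite sets
$$
\WW_j:=\{\,v\in T^\vee\mid v^2=-2+j/2,\ \ (h_T,v)=2+j\,\}.
$$
Let $\WW$ be their union, and put
$$
\DD:=\{\,x\in T\otimes\R\mid (x,v)\ge0\ \textrm{ for all } v\in\WW\,\}.
$$

Let $r$ be a Leech root other than $a_1,a_2,a_3$, and put $n_i:=(r,a_i)\ge 0$. Its projection to $T^\vee$ is $r_T=r+\frac12\sum n_ia_i$, so
\begin{equation}\label{eq:proj}
r_T^2=-2+\tfrac12\sum n_i^2,\qquad (h_T,r_T)=2+\sum n_i .
\end{equation}
In particular $h_T\in\CC$, and the only roots of $L$ orthogonal to $h_T$ are the $\pm a_i$.

\begin{lemma}\label{lem:walls}
The map $r\mapsto r_T$ is a bijection from the set of Leech roots with $r_T^2<0$ onto $\WW$. The preimage of $\WW_j$ consists of the Leech roots for which $j$ of the numbers $n_i$ are $1$ and the others are $0$. Distinct vectors $v,v'\in\WW$ satisfy $(v,v')\ge0$.
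\end{lemma}

\begin{proof}
By~\eqref{eq:proj}, we have $r_T^2<0$ exactly when every $n_i$ is $0$ or $1$, and then $r_T\in\WW_j$ with $j=\sum n_i$. Conversely, let $v\in\WW_j$. Then $|I(v)|=j$ by~\eqref{eq:disc}, and $r:=v-a_{I(v)}\in L$ satisfies $r^2=-2$ and $(w,r)=1$. Finally, $(r_T,r'_T)=(r,r')+\frac12\sum n_in_i'\ge0$ for $r\neq r'$.
\end{proof}

\begin{proposition}\label{prop:D}
{\rm(1)} We have $\DD=\CC\cap(T\otimes\R)$. In particular $\DD\subset\Pos_T$.

{\rm(2)} If $\gamma\in\OG(T)$ and $\gamma h_T\in\DD$, then $\gamma h_T=h_T$.
\end{proposition}

\begin{proof}
(1) If $r$ is a Leech root with $r_T^2\ge0$, then $r_T\in\Pos_T$ by~\eqref{eq:proj}. Hence $\DD\cap\Pos_T=\CC\cap(T\otimes\R)$. Suppose that some $x\in\DD$ lies outside $\Pos_T$. The segment from $h_T$ to $x$ then crosses the boundary of $\Pos_T$ at an interior point of $\DD$. So $\CC$ contains uncountably many isotropic rays, contrary to Theorem~\ref{thm:conway}.

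(2) Extend $\gamma$ to $L$ as above. Both Weyl chambers $\CC$ and $\gamma\CC$ contain $\gamma h_T$, and the only roots orthogonal to $\gamma h_T$ are the $\pm a_i$. Each $a_i$ is a simple root of both chambers, so the chambers coincide. Thus $\gamma w=w$, and $\gamma h_T=h_T$.
\end{proof}

\section{The N\'eron--Severi lattice of $F$}\label{sec:NS}

\subsection{The surface $X$ and its Hilbert square}
We take the following facts from~\cite[Sections 3 and 4]{DK}. The $K3$ surface $X$ has Picard number $22$, and the discriminant group of $\Pic(X)$ has order $4$. The projection $X\to\Pi_1$ has degree $2$ and contracts exactly the $21$ curves $e_p$. The projection $X\to\Pi_2$ contracts exactly $21$ smooth rational curves $l_m$, indexed by the $\F_4$-rational lines $m\subset\Pi_1$ onto which they project. The curves within each family are disjoint. The number $e_p\cdot l_m$ is $1$ if $p\in m$, and $0$ otherwise. These $42$ curves generate $\Pic(X)$. The pull-back of $m$ to $X$ is
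\begin{equation}\label{eq:A}
2l_m+\sum_{p\in m}e_p\in|A| .
\end{equation}
Let $B$ be the pull-back of the class of a line of $\Pi_2$. Then $A+B$ is ample, has square $14$, and has degree $1$ on each of the $42$ curves.

The blow-up of $X\times X$ along the diagonal is a flat double cover of $X^{[2]}$. For a line bundle $M$ on $X$, the determinant of the tautological bundle $M^{[2]}$ pulls back to $M\boxtimes M$ minus the exceptional divisor. These classes generate the invariant part of the Picard group of the blow-up, and the kernel of the pull-back is torsion. Therefore
\begin{equation}\label{eq:Pic}
\Pic(X^{[2]})/\textrm{torsion}=\Pic(X)\oplus\Z\delta,\qquad [\det M^{[2]}]=M-\delta .
\end{equation}
For an irreducible curve $C\subset X$, the prime divisor $D(C):=\{\xi\mid\xi\cap C\ne\emptyset\}$ has class $C$.

The discriminant of the double cover has class $2\delta$ and support $N$. It is locally a square, because the characteristic is $2$. As $\delta$ is primitive, $N$ has class $\delta$. The ramification formula shows that the canonical class of $X^{[2]}$ is torsion. The product of the $2$-forms on the two factors descends to a nowhere vanishing $4$-form on $X^{[2]}\setminus N$. So the canonical class is also a multiple of $N$, and hence it is trivial.

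\begin{lemma}\label{lem:pseudo}
A birational map between smooth projective varieties with trivial canonical bundles is an isomorphism in codimension $1$.
\end{lemma}

\begin{proof}
The map is a morphism outside a subset of codimension $\ge2$. The pull-back of a nowhere vanishing top form is non-zero and extends over this subset, so it vanishes nowhere. Thus the morphism is \'etale and birational, hence an open immersion. The same holds for the inverse map.
\end{proof}

Over the complex numbers, cubic fourfolds containing two disjoint planes are specializations of Pfaffian cubics, whose varieties of lines are Hilbert squares (see~\cite{BD,Ha}). We need an explicit map that works in characteristic $2$.

\begin{proof}[Proof of Proposition~\ref{prop:bir}]
Let $\UU$ be the variety of pairs of lines $M_1\subset\Pi_1$, $M_2\subset\Pi_2$ for which the cubic surface $Y\cap\langle M_1,M_2\rangle$ is smooth. It is non-empty, since it contains every $\F_4$-rational pair on whose span the Hermitian form is non-degenerate. On a smooth cubic surface, two skew lines have five common transversals, and ten lines are skew to both. Each of these ten lines misses exactly two of the transversals, and every pair of transversals arises once in this way. The lines of a family of smooth cubic surfaces form a finite \'etale cover of the base. So we obtain two isomorphic \'etale covers of $\UU$ of degree $10$: the cover of lines skew to $M_1$ and $M_2$, and the cover of pairs of transversals.

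A line disjoint from $\Pi_1\cup\Pi_2$ projects to a pair of lines $(M_1,M_2)$ and lies in their span. Hence the first cover is an open subset of $F$. The transversals form the scheme $X\cap(M_1\times M_2)$. A subscheme $\xi\in X^{[2]}$ that embeds into both planes spans a unique pair $(M_1,M_2)$. Hence the second cover is an open subset of $X^{[2]}$. Now apply Lemma~\ref{lem:pseudo}.
\end{proof}

We use this map to identify prime divisors of $F$ with those of $X^{[2]}$, and $S$ with the group~\eqref{eq:Pic} of rank $23$. By Lemma~\ref{lem:pseudo}, the group $\Bir(F)$ acts on the set of prime divisors and on $S$.

\subsection{The planes and the quadratic form}
From now on, a \emph{plane} is one of the $891$ planes of $Y$ defined over $\F_4$. By Witt's theorem, $G_0$ is transitive on planes and on ordered pairs of disjoint planes. Let $\eta$ be the hyperplane class of $Y$, and let $F\xleftarrow{\ \pi\ }\mathcal L\xrightarrow{\ \rho\ }Y$ be the universal line. Then $\pi_*\rho^*\eta^2=h$.

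\begin{lemma}\label{lem:DPi}
The lines on $Y$ that meet $\Pi$ and are not contained in $\Pi$ form a dense subset of a prime divisor $D_\Pi$, and $\pi_*\rho^*\Pi=D_\Pi$. A dense subset of $D_\Pi$ is covered by irreducible curves $C_\Pi$ such that $C_\Pi\cdot h=2$ and $C_\Pi\cdot D_{\Pi'}=1-\Pi\cdot\Pi'$ for every plane $\Pi'$.
\end{lemma}

\begin{proof}
We may take $\Pi=\Pi_1$. The line spanned by $(x,0)$ and $(x',y)$, with $y\ne0$, lies on $Y$ if and only if $(x,y)\in X$ and $\Phi(x',y)=0$. For fixed $(x,y)\in X$, the last equation reads
$$
\alpha(x')^2+\beta(x')=0,\qquad \alpha(x'):=\sum \sqrt{y_i}\,x_i',\quad \beta(x'):=\sum y_i^2x_i' .
$$
It defines a smooth curve in the affine plane $k^3/kx$, irreducible unless $y$ is $\F_4$-rational. So the part of $\rho^{-1}(\Pi)$ coming from lines not in $\Pi$ is a smooth irreducible threefold, and $\pi$ embeds it into $F$. The remaining part has dimension $3$ and is mapped by $\pi$ onto a surface. This proves the first assertion.

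If $y$ is not $\F_4$-rational, then $Y\cap\langle\Pi,y\rangle$ is the union of $\Pi$ and the quadric cone $\{(x',ty)\mid\alpha(x')^2+t\beta(x')=0\}$. Let $C_\Pi$ be the conic of lines on this cone. It is the closure of the affine curve above. We have $\rho_*\pi^*C_\Pi=\eta^2-\Pi$, and the projection formula gives the stated numbers.
\end{proof}

The number $\Pi\cdot\Pi'$ is $3$, $-1$, $1$ or $0$ according as $\Pi\cap\Pi'$ is a plane, a line, a point or empty. We use the following known result.

\begin{theorem}[{see~\cite{CK}}]\label{thm:code}
There are unit vectors $u_\Pi\in\R^{22}$, indexed by the planes, whose inner products in these four cases are $1$, $-\frac12$, $\frac14$ and $-\frac18$. They form a spherical $5$-design: every polynomial of degree $\le5$ has the same mean on them as on the unit sphere. Every set of $891$ unit vectors in $\R^{22}$ with mutual inner products $\le\frac14$ is congruent to this one.
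\end{theorem}

Since $1-\Pi\cdot\Pi'=\frac23-\frac83\,u_\Pi\cdot u_{\Pi'}$, the symmetric matrix $(C_\Pi\cdot D_{\Pi'})$ has rank $23$ and signature $(1,22)$. So the classes $D_\Pi$ span $S\otimes\Q$, and there is a unique symmetric bilinear form on $S\otimes\Q$ with
\begin{equation}\label{eq:form}
(D_\Pi,x)=C_\Pi\cdot x\qquad\textrm{for all $\Pi$ and $x$}.
\end{equation}
It is $G_0$-invariant and has signature $(1,22)$. In the four cases above we have
\begin{equation}\label{eq:DD}
(D_\Pi,D_{\Pi'})=-2,\ 2,\ 0,\ 1 .
\end{equation}

\begin{proposition}\label{prop:S}
The classes $D_\Pi$ generate $S$. The decomposition $S=\Pic(X)\oplus\Z\delta$ is orthogonal, the form restricts to the intersection form on $\Pic(X)$, and $\delta^2=-2$. Moreover
$$
h=2(A+B)-5\delta,\qquad h^2=6,\qquad (\delta,D_{\Pi_2})=8 .
$$
\end{proposition}

\begin{proof}
Represent $p\in\Pi_1(\F_4)$ by a vector $(c_0,c_1,c_2)\in\F_4^3$, also denoted $p$, and put $u(y):=\sum c_i^2y_i$. Then $\Phi(sp,y)=s\,u(y)\,(s+u(y))$. So $Y\cap\langle p,\Pi_2\rangle$ is the union of the three planes
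$$
\Pi_2,\qquad \Pi_p':=\{u(y)=0\},\qquad \Pi_p:=\{s=u(y)\},
$$
and
\begin{equation}\label{eq:three}
h=D_{\Pi_2}+D_{\Pi_p'}+D_{\Pi_p}.
\end{equation}
As $(h,D_\Pi)=2$ for all $\Pi$, we get $h^2=6$.

We claim that $D(e_p)=D_{\Pi_p}$. There is a rational pair $(M_1,M_2)\in\UU$ with $p\in M_1$, and $e_p$ meets $M_1\times M_2$. Hence a general $\xi\in D(e_p)$ lies over $\UU$. The corresponding line $\ell$ projects to a line through $p$, so it meets $\Pi_2\cup\Pi_p'\cup\Pi_p$. It misses $\Pi_2$. It also misses $\Pi'_p$, because $\Pi_p'$ cuts the cubic surface containing $\ell$ in one of the two transversals that make up $\xi$. This proves the claim.

Likewise, if $l_m$ is the fiber over $b\in\Pi_2(\F_4)$, then $D(l_m)=D_{\Pi^b}$, where $\Pi^b$ is the plane $\{y=(\sum b_i^2x_i)\,b\}$. Two distinct planes $\Pi_p$ meet in a point, and so do two distinct planes $\Pi^b$. The planes $\Pi_p$ and $\Pi^b$ are disjoint if $u(b)=0$, that is, if $p\in m$. Otherwise $u(b)^3=1$ and they meet in a point. By~\eqref{eq:DD}, our form restricts to the intersection form on $\Pic(X)$.

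Consider the rational map $\ell\mapsto M_1$. On $F$ it is given by the net of Pl\"ucker divisors of lines meeting $\langle x,\Pi_2\rangle$, for $x\in\Pi_1$. The member for $x=p$ is the divisor~\eqref{eq:three}, so the fixed part of the net is $D_{\Pi_2}$. On $X^{[2]}$ the same map is given by $\bigwedge^2H^0(\Pi_1,\OO(1))\to H^0(\det A^{[2]})$. The base locus of this net consists of the subschemes of fibers of $X\to\Pi_1$, and has dimension $2$. Therefore
$$
h-D_{\Pi_2}=A-\delta .
$$
Together with~\eqref{eq:three} and the claim, this shows that the $D_\Pi$ generate $S$.

The plane $\Pi_2$ meets $\Pi_p$ in a line and misses $\Pi^b$. From $\delta=A-h+D_{\Pi_2}$ we get $(\delta,e_p)=0-2+2=0$ and $(\delta,l_m)=1-2+1=0$. By~\eqref{eq:A} we have $(h,A)=14$ and $(D_{\Pi_2},A)=12$. Hence $(\delta,h)=10$, $(\delta,D_{\Pi_2})=8$ and $\delta^2=-2$. The formula for $h$ follows by pairing both sides with $\delta$ and with the $42$ curves.
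\end{proof}

We choose $\Pos_S$ so that it contains $h$. Write
\begin{equation}\label{eq:d}
D_\Pi=\tfrac13h+d_\Pi .
\end{equation}
Then $d_\Pi$ lies in the space $h^\perp$, on which $|x|^2:=-x^2$ is a Euclidean norm. We have $|d_\Pi|^2=\frac83$, and up to scale the $d_\Pi$ form the design of Theorem~\ref{thm:code}. In particular
\begin{equation}\label{eq:sum}
\sum_\Pi D_\Pi=297\,h .
\end{equation}

\section{Embedding of $S$ into $L$}\label{sec:emb}

The following is a form of Edge's correspondence~\cite{Ed,Sh}.

\begin{proposition}\label{prop:emb}
There is an isometry $S\cong T$ that maps $h$ to $h_T$ and the set of classes $D_\Pi$ onto $\WW_0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:walls} and Theorem~\ref{thm:triangles}, the set $\WW_0$ consists of $891$ roots with non-negative mutual products. Their projections to $h_T^\perp$ have square $-\frac83$ and mutual products $\ge-\frac23$. By the uniqueness in Theorem~\ref{thm:code}, there is an isometry $S\otimes\R\to T\otimes\R$ with the two required properties. It maps $S$ into $T$, because the $D_\Pi$ generate $S$. Both discriminant groups have order $8$, so the image is $T$.
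\end{proof}

We identify $S$ with $T$ from now on. The stabilizer $\OG(S,h)$ of $h$ acts faithfully on $\WW_0$. By~\eqref{eq:DD} it preserves the graph in which two planes are adjacent when they share a line. This is a dual polar graph. It is connected, and its automorphism group is $\PGammaU_6(\F_4)$, which is generated by $G_0$ and the Frobenius involution (see~\cite[Section 9.4]{BCN}). Conversely, $\PGammaU_6(\F_4)$ preserves~\eqref{eq:DD}, so it acts on $S$. Thus
\begin{equation}\label{eq:stab}
\OG(S,h)=\PGammaU_6(\F_4).
\end{equation}

\begin{proposition}\label{prop:orbits}
We have $G_0=\{\gamma\in\OG(S,h)\mid\varepsilon(\gamma)\in\mathfrak A_3\}$ and $\varepsilon(G_0)=\mathfrak A_3$. Each of $\WW_0,\WW_1,\WW_2,\WW_3$ is a single orbit of $G_0$, and $\delta/2\in\WW_3$.
\end{proposition}

\begin{proof}
The stabilizer of the set $\{\lambda_1,\lambda_2,\lambda_3\}$ in $\cdot\infty$ acts on $S$ and fixes $h$. By Theorem~\ref{thm:triangles} it induces all permutations of the $a_i$, so $\varepsilon$ maps $\OG(S,h)$ onto $\mathfrak S_3$. The group $G_0$ has index $2$ in $\OG(S,h)$. It has no subgroup of index $2$, since it contains the simple group $\PSU_6(\F_4)$ with index $3$. The first assertion follows. In particular, the stabilizer of the ordered triangle acts on $S$ through $G_0$.

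Transitivity on $\WW_0$ is already known. Consider the points $\mu\in\Lambda$ at squared distances $(6,4,4)$ from $(\lambda_1,\lambda_2,\lambda_3)$. For such a point, $\lambda_3$ is an apex of the triangle $(\lambda_1,\lambda_2,\mu)$. By Theorem~\ref{thm:triangles}, any two of the quadruples $(\lambda_1,\lambda_2,\lambda_3,\mu)$ are equivalent under $\cdot\infty$. So $G_0$ is transitive on the vectors $v\in\WW_1$ with $I(v)=\{1\}$. Since $\varepsilon(G_0)=\mathfrak A_3$, it is transitive on $\WW_1$. The same argument with squared distances $(6,6,4)$ applies to $\WW_2$.

By Proposition~\ref{prop:S} we have $\delta/2\in\WW_3$. Let $v\in\WW_3$ be arbitrary, and write $v=\frac56h+v_0$. Then $v_0\in h^\perp$ and $|v_0|^2=\frac{14}3$. The integers $(v,D_\Pi)=\frac53+(v_0,d_\Pi)$ are non-negative by Lemma~\ref{lem:walls}, and are at most $\frac53+\frac13\sqrt{112}<6$. By the design property, their moments of order $\le5$ do not depend on $v$. So the number of times that each value $0,\dots,5$ occurs does not depend on $v$. The value $4$ occurs for $\delta/2$. Hence there is a plane $\Pi$ with $(v,D_\Pi)=4$.

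Put $r:=\frac32h-v-D_\Pi$. This vector lies in $S$, because $I(v)=I(h/2)$. One computes $r^2=-2$, $(h,r)=2$ and $(r,D_\Pi)=1$. So $r=D_{\Pi'}$ for a plane $\Pi'$ disjoint from $\Pi$, and $v=\frac32h-D_\Pi-D_{\Pi'}$. As $G_0$ is transitive on pairs of disjoint planes, it is transitive on $\WW_3$.
\end{proof}

\section{The involutions $\iota_1$ and $\iota_2$}\label{sec:inv}

In this section, points and lines of $\Pi_1$ are understood to be $\F_4$-rational.

\begin{proof}[Proof of Proposition~\ref{prop:quartics}]
We begin with a general remark. Suppose that $H^2=4$ and that $|H|$ has no base points. Then $h^0(H)=4$ (see~\cite[Chapter 2, Proposition 3.1]{Hu}). So $|H|$ maps $X$ either birationally onto a quartic or with degree $2$ onto a quadric. In the first case, the conductor divisor of the quartic is zero by adjunction, so the quartic is normal. Its singularities are then the rational double points given by the $(-2)$-curves orthogonal to $H$ (see~\cite{Ar}).

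\smallskip
\emph{The class $H_1$.}
The set $U$ is a Hesse configuration. Twelve lines meet $U$ in three points. They form four triangles, and the sides of each triangle partition $U$. The twelve vertices are the points outside $U$. Each of the other nine lines contains one point of $U$ and one vertex of each triangle. The line $t:=\{x_0=x_1\}$ is one of these nine. Let $p_1,p_2,p_3,p_4$ be the vertices on $t$, and let $p_i',p_i''$ be the other two vertices of the triangle of $p_i$.

The sides and vertices of the $i$th triangle give a cycle $E_i$ of six curves on $X$, each taken with multiplicity $1$. The four cycles are disjoint. By~\eqref{eq:A}, they all have class $E:=\frac12(3A-\sum_{p\in U}e_p)$. Thus
$$
H_1=E+A-e_{p_1}-e_{p_2}\in\Pic(X),\qquad H_1^2=4 .
$$
The lines through $p_i$ give a pencil $\mathcal N_i\subset|A-e_{p_i}|$. It has disjoint members by~\eqref{eq:A}, so it has no base points. The system $|H_1|$ contains
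$$
(E_1-e_{p_1})+\mathcal N_2\qquad\textrm{and}\qquad (E_2-e_{p_2})+\mathcal N_1 .
$$
As $E_1\cap E_2=\emptyset$, it has no base points either. These two pencils also show that the function field of the image of $X$ contains $k(\Pi_1)$. The class $A-e_{p_1}-e_{p_2}$ is effective, so this field also contains a function with divisor $E_1-E_2$. That function is not in $k(\Pi_1)$, because elements of $k(\Pi_1)$ have even order along every $l_m$. Since $[k(X):k(\Pi_1)]=2$, the morphism is birational.

We have $H_1\cdot l_m=\frac12(5-|m\cap U|)-|m\cap\{p_1,p_2\}|$. So the curves orthogonal to $H_1$ among our $42$ curves form the following chains:
\begin{itemize}
\item one chain $e_{p_3},l_t,e_{p_4}$ of type $A_3$;
\item four chains $l_m,e_p$ of type $A_2$, where $i\in\{1,2\}$, $p\in\{p_i',p_i''\}$, and $m$ joins $p_i$ and $p$;
\item four isolated curves $e_p$, where $p\in\{p_3',p_3'',p_4',p_4''\}$.
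\end{itemize}
It remains to see that no other curve $C$ is contracted. Write
$$
A+B=\tfrac{11}4H_1-\varrho+z,
$$
where $\varrho$ is half the sum of the positive roots of these chains. Then $z$ is orthogonal to $H_1$ and to the chains. Since $\varrho^2=-15$, we get $z^2=14-\frac{121}4+15=-\frac54$. Now $\varrho\cdot C\ge0$. Also $(z\cdot C)^2\le\frac52$, because $H_1^\perp$ is definite and $C^2=-2$. Hence $(A+B)\cdot C\le1$. So $C$ is contracted by one of the two projections, and it is one of the $42$ curves after all.

\smallskip
\emph{The class $H_2$.}
Clearly $H_2^2=4$. Put $\Sigma:=\Pi_1(\F_2)$. Every line meets $\Sigma$ in one or three points. Call the seven lines of the second kind \emph{special}. Each point outside $\Sigma$ lies on exactly one special line. For $p\in\Sigma$, the three special lines through $p$ give a member of $|H_2|$ by~\eqref{eq:A}. It is supported on $e_p$, on the three curves $l_m$, and on the curves over the six points of these lines outside $\Sigma$. Each of the $42$ curves occurs in at most three of these seven members, and each point of $X$ lies on at most two of the $42$ curves. So $|H_2|$ has no base points.

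A special line $m$ has two points $a,b$ outside $\Sigma$, and the chain $e_a,l_m,e_b$ is orthogonal to $H_2$. These seven chains span a lattice $K$ of type $7A_3$. As $K$ has rank $21$, no other curve is contracted. The class $H_2$ has degree $2$ on the remaining $21$ of our $42$ curves.

Suppose that the image of $X$ is a quadric. Let $M$ be the moving part of the pull-back of a pencil of lines on it. Then $M\cdot H_2=2$ and $M^2\ge0$, so $M^2=0$ by the Hodge index theorem. Thus $M-\frac12H_2$ is a vector of $K^\vee$ of square $-1$. Non-zero vectors of $A_3^\vee$ have square $\le-\frac34$. So this vector lies in a single summand, and it is congruent to $\frac12(e_a+e_b)$ modulo $K$. For a non-special line $m'$ through $a$, this gives $M\cdot l_{m'}\in\frac12+\Z$, which is absurd.
\end{proof}

The next formula is well known for smooth complex quartics. We prove it for our singular quartics in characteristic $2$.

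\begin{proposition}\label{prop:action}
Let $H$, $\overline X$, $\iota$ stand for $H_i$, $\overline X_i$, $\iota_i$, and put $f:=H-\delta$, so that $f^2=2$. Let $K\subset\Pic(X)$ be the root lattice spanned by the contracted curves, and let $w_K$ be the longest element of its Weyl group. Then
$$
\iota x=w_K\big(-x+(x,f)f\big)\qquad\textrm{for all } x\in S .
$$
In particular, $\iota$ acts on $S$ as an isometry, and $\varepsilon(\iota)=1$.
\end{proposition}

\begin{proof}
Let $\varphi$ be the rational map from $X^{[2]}$ to the Grassmannian of lines in $\P^3$ that sends $\xi$ to the line spanned by its image. It is given by $\bigwedge^2H^0(H)\to H^0(\det H^{[2]})$. Its base locus consists of the subschemes of fibers of $X\to\overline X$, and has dimension $2$. So $\varphi^*\OO(1)$ has class $f$. As $\varphi\iota=\varphi$, we have $\iota f=f$.

The quartic $\overline X$ contains only finitely many lines, since they are images of $(-2)$-curves. Any other line contains only finitely many subschemes of $\overline X$ of length $2$. So the prime divisors contracted by $\varphi$ are exactly the $D(e)$, where $e$ runs through the contracted curves. Hence $\iota$ permutes these divisors.

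\smallskip
\emph{Step 1.}
Let $C\subset X$ be an irreducible curve that is not contracted. The lines meeting its image form a prime divisor $\Gamma$ of degree $C\cdot H$ in the Grassmannian. Projection of $\overline X$ from a smooth point has degree $3$, so it is separable. Hence a general line in $\Gamma$ meets $\overline X$ transversally in four points, exactly one of which lies on $C$. The map $\varphi$ is \'etale over such a line. Therefore $\varphi^*\Gamma$ is $D(C)+\iota D(C)$ plus a combination of the $D(e)$. Thus
\begin{equation}\label{eq:modK}
x+\iota x\equiv(x,f)f\pmod K\qquad\textrm{for } x\in\Pic(X).
\end{equation}
This also holds for $x=f$, and hence for all $x\in S$.

\smallskip
\emph{Step 2.}
Let $P$ be a singular point and $x_0$ a general point of $\overline X$. The line $Px_0$ cuts out $2P+x_0+x_1$, where $x_1$ is again a general point of $\overline X$. Taking the residual subscheme is a regular involution of the open part of the Hilbert square of $\overline X$ where the line is not contained in $\overline X$. This involution fixes the generic point $\zeta$ of the surface $\{P+x_0\}$.

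Near $\zeta$, the map from $X^{[2]}$ is \'etale locally $X\times X\to\overline X\times X$. It therefore induces the minimal resolution of the two-dimensional local ring at $\zeta$. By uniqueness of the minimal resolution~\cite{Li}, the involution lifts. So for each curve $e$ over $P$, the map $\iota$ is an isomorphism near the curve $e+x_0\subset X^{[2]}$. It maps this curve onto $e'+x_1$, where $e'$ is the curve over $P$ with $\iota D(e)=D(e')$. The degree of $x\in S$ on $e+x_0$ is $(x,e)$. Hence
$$
(\iota x,e')=(x,e)\qquad\textrm{for all } x\in S .
$$
It follows that $e\mapsto e'$ is a symmetry of the chain over $P$, and that $\iota$ preserves $K^\perp$. By~\eqref{eq:modK}, we get $\iota x=-x+(x,f)f$ for $x\in K^\perp$.

\smallskip
\emph{Step 3.}
It remains to show that $\iota$ reverses each chain, since this reversal is $-w_K$ on $K$. Let $P$ be of type $A_n$ with $n\ge2$. In affine coordinates centered at $P$, the equation of $\overline X$ begins with a product $uv$ of independent linear forms. The two end curves of the chain correspond to the planes $u=0$ and $v=0$ of the tangent cone.

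Take a formal arc on $X$ that is transversal to the first end curve at a general point. Its image is $y(\tau)=\tau y_1+\cdots$, with $u(y_1)=0$ and $v(y_1)\ne0$. The line through $y(\tau)$ and $x_0$ meets $\overline X$ in a second point near $P$, namely
$$
\tau\Big(y_1-\frac{v(y_1)}{v(x_0)}\,x_0\Big)+\cdots .
$$
Its leading coefficient satisfies $v=0$ and $u\neq0$. So $\iota$ exchanges the two end curves.

Finally, reflections in vectors of square $\pm2$ act trivially on $S^\vee/S$. So does $-1$, because this group has exponent $2$.
\end{proof}

\begin{proposition}\label{prop:mirror}
There are vectors $v_1\in\WW_1$ and $v_2\in\WW_2$ such that
$$
\iota_1h=h+4v_1,\qquad \iota_2h=h+8v_2 .
$$
\end{proposition}

\begin{proof}
Let $h_K$ be the projection of $h$ to $K\otimes\Q$. We have $(h,e)=2$ for every contracted curve $e$. So the components of $h_K$ on chains of type $A_1$, $A_2$, $A_3$ are
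$$
-e,\qquad -2(e+e'),\qquad -(3e+4e'+3e''),
$$
with squares $-2$, $-8$, $-20$. They are invariant under reversal, so Proposition~\ref{prop:action} gives
$$
\iota h=2h_K-h+(h,f)f .
$$

For $H_1$ we have $h_K^2=-60$ and $(h,f)=22-10=12$. Hence $(h,\iota_1h)=-120-6+144=18$. The vector
$$
v_1:=\tfrac14(\iota_1h-h)=\tfrac12h_K-\tfrac12h+3f
$$
therefore satisfies $(h,v_1)=3$ and $v_1^2=-\frac32$. Modulo $S$, the vector $\frac12h_K$ is $\frac12\sum e_p$, where $p$ runs through the six vertices of the triangles of $p_3$ and $p_4$. Every line contains none or two of these six points. So $v_1\in S^\vee$, and $v_1\in\WW_1$.

For $H_2$, the space $K^\perp\otimes\Q$ is spanned by $H_2$ and $\delta$. We have $h-h_K=7H_2-5\delta$ and $(h,f)=18$. Hence $\iota_2h=h+8v_2$ with $v_2:=\frac12H_2-\delta$. This vector lies in $S^\vee$, since $H_2$ has even degree on all $42$ curves. It satisfies $(h,v_2)=4$ and $v_2^2=-1$.
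\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:eff}}\label{sec:proof}

Let $G\subset\Bir(F)$ be the subgroup generated by $G_0$, $\iota_1$ and $\iota_2$. It acts on $S$ by isometries. Let $\EE$ be the union of the $G$-orbits of the prime divisors $D_{\Pi_1}$ and $N$. The class of every $E\in\EE$ is a root. We claim that
\begin{equation}\label{eq:pos}
(E,Z)\ge0\qquad\textrm{for every $E\in\EE$ and every prime divisor $Z\ne E$.}
\end{equation}
It is enough to check this for $D_{\Pi_1}$ and $N$. For $D_{\Pi_1}$ it follows from~\eqref{eq:form}, since a general curve $C_{\Pi_1}$ is not contained in $Z$. The divisor $N$ is covered by fibers of the Hilbert--Chow morphism. They have degree $0$ on $\Pic(X)$ and degree $-1$ on $\delta$. So their intersection number with $Z$ is $\frac12(\delta,Z)$, and the same argument applies.

We put
$$
\Delta:=\{\,x\in S\otimes\R\mid (x,E)\ge0\ \textrm{ for all } E\in\EE\,\}.
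$$
By~\eqref{eq:pos}, this closed convex cone contains the ample cone, and it contains the class of every prime divisor not in $\EE$.

\begin{proposition}\label{prop:descent}
For every rational point $x\in\Delta$ there is $g\in G$ with $gx\in\DD$. Moreover $\Delta\subset\Pos_S$.
\end{proposition}

\begin{proof}
The cone $\Delta$ is $G$-invariant. By~\eqref{eq:sum}, the numbers $(gx,h)$ for $g\in G$ are non-negative. They have bounded denominators. Replacing $x$ by a translate, we may therefore assume that $(x,gh)\ge(x,h)$ for all $g\in G$.

Let $v\in\WW_j$ with $j=1$ or $2$. By Propositions~\ref{prop:orbits} and~\ref{prop:mirror}, there is $\tau\in G_0$ with $\tau\iota_jh=h+4jv$. So $(x,v)\ge0$. Every $v\in\WW_0\cup\WW_3$ is a positive multiple of the class of a member of $\EE$, by Proposition~\ref{prop:orbits}. So again $(x,v)\ge0$. Hence $x\in\DD$.

By Proposition~\ref{prop:D}(1), all rational points of $\Delta$ lie in $\Pos_S$. They are dense in $\Delta$, because $\Delta$ is convex and has interior points.
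\end{proof}

\begin{proposition}\label{prop:E}
The pseudo-effective cone of $F$ is the closed convex cone generated by $\EE$. For a prime divisor $Z$, the following are equivalent:
{\rm(i)} $Z\in\EE$;
{\rm(ii)} $Z^2<0$;
{\rm(iii)} the class of $Z$ is not in the closed convex cone generated by the other prime divisors.
\end{proposition}

\begin{proof}
If $Z\in\EE$, then $Z^2=-2$, and (iii) follows from~\eqref{eq:pos}. The closed convex cone generated by $\EE$ is the dual of $\Delta$. Since $\Delta\subset\Pos_S$, it contains $\Pos_S$. If $Z\notin\EE$, then $Z\in\Delta\subset\Pos_S$. So $Z$ lies in the cone generated by $\EE$, and both (ii) and (iii) fail.
\end{proof}

\begin{corollary}\label{cor:isometry}
Every $g\in\Bir(F)$ preserves $\EE$, the quadratic form on $S$, and $\Delta$.
\end{corollary}

\begin{proof}
Condition (iii) does not involve the quadratic form, so $g$ permutes $\EE$. Hence the quadratic form $Q(x):=(gx)^2-x^2$ vanishes on all classes $D_\Pi$ and on $\delta$.

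Consider the sphere $\{x\mid (h,x)=2,\ x^2=-2\}$. The $D_\Pi$ form a $5$-design on it. So the mean of $Q^2$ over the sphere is $0$, and $Q$ vanishes on the whole sphere. Therefore
$$
Q(x)=c\,\big(2x^2+(h,x)^2\big)
$$
for some constant $c$. Taking $x=\delta$ gives $96c=0$. So $g$ is an isometry, and it preserves $\Delta$.
\end{proof}

\begin{proposition}\label{prop:stab}
If $g\in\Bir(F)$ fixes $h$, then $g\in G_0$. In particular, $\Bir(F)$ acts faithfully on $S$.
\end{proposition}

\begin{proof}
The map $g$ is an isomorphism in codimension $1$ that preserves an ample class, so it is biregular. By~\eqref{eq:pos}, a member of $\EE$ is the only prime divisor in its class. So by Corollary~\ref{cor:isometry} and~\eqref{eq:stab}, the map $g$ permutes the divisors $D_\Pi$ as some element of $\PGammaU_6(\F_4)$ does. After composing with an element of $G_0$, we may assume that this element is either the identity or the Frobenius involution in the coordinates~\eqref{eq:Y}.

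Suppose it is the Frobenius involution $p\mapsto\bar p$. Then $g$ sends the divisor~\eqref{eq:three} attached to $p$ to the one attached to $\bar p$. These $21$ divisors are the $\F_4$-rational members of a net parametrized by $\Pi_1$. So $g$ induces a projective transformation of $\Pi_1$ that acts on $\Pi_1(\F_4)$ as $p\mapsto\bar p$. This is impossible, since such a transformation fixes a projective frame.

Hence $g$ fixes every $D_\Pi$. Let $m\subset Y$ be an $\F_4$-rational line. Its Hermitian orthogonal $m^\perp\cong\P^3$ cuts $Y$ in three planes, as in~\eqref{eq:three}. Let $s_m\in H^0(F,\OO(1))$ be the Pl\"ucker linear form that vanishes on the lines meeting $m^\perp$. Then $g$ fixes the divisor of $s_m$. So $g$ lifts to $\OO(1)$, and every $s_m$ is an eigenvector. For the $21$ lines $m$ in a given plane, the $s_m$ span a $3$-dimensional space and contain a projective frame of it. So they have the same eigenvalue. As the dual polar graph is connected, all the $s_m$ have the same eigenvalue.

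It remains to see that the $s_m$ span all Pl\"ucker linear forms. Equivalently, the isotropic $2$-dimensional subspaces must span $\bigwedge^2\F_4^6$. Let $b_i,b_i'$ be the basis underlying~\eqref{eq:Y}. For $i\neq j$ and $\lambda\in\F_4^\times$, the bivectors
$$
b_i\wedge b_j,\qquad b_i'\wedge b_j',\qquad b_i\wedge b_j',\qquad (b_i+\lambda b_j)\wedge(\lambda^2b_i'+b_j')
$$
come from isotropic subspaces, and they span. So $g$ is the identity.

The last assertion follows because $G_0$ acts faithfully on the planes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g\in\Bir(F)$. By Corollary~\ref{cor:isometry}, it acts as an isometry and $gh\in\Delta$. By Proposition~\ref{prop:descent}, there is $g'\in G$ with $g'gh\in\DD$. Then $g'gh=h$ by Proposition~\ref{prop:D}(2). Proposition~\ref{prop:stab} gives $g'g\in G_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
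In view of Proposition~\ref{prop:E}, two points remain. The orbits of $D_{\Pi_1}$ and $N$ are distinct, because $\delta\in2S^\vee$ whereas $D_{\Pi_1}\notin2S^\vee$. The group $\Bir(F)$ contains $\Aut(X)$, which is infinite~\cite{DK}. It acts faithfully on $S$, and the classes of $\EE$ span $S$. So $\EE$ is infinite.
\end{proof}

\section{The biregular automorphisms}\label{sec:aut}

\begin{theorem}\label{thm:aut}
We have $\Aut(F)=\PGU_6(\F_4)$.
\end{theorem}

\begin{proof}
A pencil of lines in a plane $\Pi$ is a curve on $F$. Its intersection number with $D_{\Pi'}$ is $\Pi\cdot\Pi'=(\frac12h-D_\Pi,D_{\Pi'})$. Hence every ample class $x$ satisfies $(x,h-2D_\Pi)>0$ for all $\Pi$.

Let $g\in\Aut(F)$, and write $gh=\frac n6h+x_0$ with $n:=(h,gh)$ and $x_0\in h^\perp$. Then $|x_0|^2=\frac{n^2}6-6$. Suppose that $x_0\ne0$, so that $n>6$. By~\eqref{eq:d}, the numbers $t_\Pi:=(x_0,d_\Pi)$ are all less than $n/6$.

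By the design property, their moments $\mu_1,\mu_3,\mu_5$ vanish, and
$$
a^2:=\frac{\mu_4}{\mu_2}=\frac3{24}\,|x_0|^2\,|d_\Pi|^2=\frac{|x_0|^2}3 .
$$
Take $a>0$. The mean of $(\frac n6-t_\Pi)\,t_\Pi^2\,(t_\Pi+a)^2$ is non-negative and equals $2\mu_4(\frac n6-a)$. So $a\le n/6$, which means $n^2\le72$.

On the other hand, $g$ fixes the class of $h/2$ in $S^\vee/S$ by~\eqref{eq:disc}. So $gh-h\in2S$, and $n\equiv6\pmod4$. This gives $n\ge10$, a contradiction. Hence $gh=h$, and Proposition~\ref{prop:stab} applies.
\end{proof}

\section{The group $\OG^+(S)$}\label{sec:OS}

Let $W(S)$ be the group generated by the reflections in the roots of $S$. Let $\OG(S,\Delta)$ be the stabilizer of $\Delta$ in $\OG(S)$. The following statement is a Torelli theorem for the birational automorphisms of $F$.

\begin{theorem}\label{thm:lattice}
The cone $\Delta$ is a Weyl chamber of $S$, so that $\OG^+(S)=W(S)\rtimes\OG(S,\Delta)$. The action on $S$ identifies $\Bir(F)$ with the subgroup
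$$
\{\,\gamma\in\OG(S,\Delta)\mid\varepsilon(\gamma)\in\mathfrak A_3\,\},
$$
which has index $2$ in $\OG(S,\Delta)$.
\end{theorem}

\begin{proof}
The cone $\Delta\subset\Pos_S$ is cut out by roots. So we must show that no root $r$ is orthogonal to an interior point of $\Delta$. Suppose the contrary. The hyperplanes $v^\perp$ with $v\in S^\vee$ and $-2\le v^2<0$ form an $\OG(S)$-invariant family, which is locally finite in the interior of $\Pos_S$. Choose a rational interior point $x$ of $\Delta$ that lies on $r^\perp$ and on no other member of this family. By Proposition~\ref{prop:descent} we may assume that $x\in\DD\subset\CC$.

As $r$ is not a combination of the $a_i$, some other Leech root is orthogonal to $x$. Its projection $v$ lies in $\WW$, and it is proportional to $r$ by the choice of $x$. Comparing squares gives $v\in\WW_0\cup\WW_3$. Then $x$ lies on the boundary of $\Delta$, a contradiction.

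By Theorem~\ref{thm:main} and Propositions~\ref{prop:orbits} and~\ref{prop:action}, we have $\varepsilon(\Bir(F))=\mathfrak A_3$. Let $\gamma\in\OG(S,\Delta)$. By Propositions~\ref{prop:descent} and~\ref{prop:D}(2), there is $g\in\Bir(F)$ with $g\gamma\in\OG(S,h)$. If $\varepsilon(\gamma)\in\mathfrak A_3$, then $g\gamma\in G_0$ by Proposition~\ref{prop:orbits}. Finally, $h$ is an interior point of the Weyl chamber $\Delta$. So $\OG(S,\Delta)$ contains $\OG(S,h)$, and $\varepsilon$ maps it onto $\mathfrak S_3$.
\end{proof}

\begin{corollary}\label{cor:ab}
The abelianization of $\Bir(F)$ is $\Z/3\Z\times(\Z/2\Z)^2$. In particular, neither $\iota_1$ nor $\iota_2$ can be omitted in Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
For $j=1,2$, let $\mathcal H_j$ be the family of hyperplanes $v^\perp$ with $v\in S^\vee$ and $v^2=-2+j/2$. The two families are disjoint, invariant under $\Bir(F)$, and locally finite. Each member is cut out by a root $v-a_{I(v)}$ of $L$, so it does not contain $h$. Let $\chi_j(g)\in\Z/2\Z$ be the parity of the number of members of $\mathcal H_j$ that separate $h$ from $gh$. Then $\chi_j$ is a homomorphism, and it is trivial on $G_0$.

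The midpoint of $h$ and $\iota_jh$ is $h+2jv_j$. It is orthogonal to $v_j$. By Lemma~\ref{lem:walls}, it has positive product with every other vector of $\WW$. So the segment from $h$ to this midpoint lies in $\CC$, and it meets no member of $\mathcal H_1\cup\mathcal H_2$ other than $v_j^\perp$. Applying $\iota_j$ gives the same conclusion for the other half of the segment from $h$ to $\iota_jh$. Thus $\chi_i(\iota_j)$ is $1$ for $i=j$ and $0$ otherwise.

Hence $(\varepsilon,\chi_1,\chi_2)$ maps $\Bir(F)$ onto $\mathfrak A_3\times(\Z/2\Z)^2$. The abelianization of $G_0$ has order $3$. So by Theorem~\ref{thm:main}, the abelianization of $\Bir(F)$ has order at most $12$.
\end{proof}

\end{document}
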